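\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Wei's semigroup bound via the Pr\"ufer angle]{Wei's semigroup bound via the Pr\"ufer angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wei's Gearhart-Pr\"uss type theorem for m-accretive operators. The bound comes from integrating one differential inequality for an angle that cannot leave the first quadrant, which explains the constant $\pi/2$. As an application, the case of equality produces an operator that attains the bound at every time where it is nontrivial. This answers a question of Helffer, Sj\"ostrand and Viola.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed operator $H$ with domain $D(H)$ in a complex Hilbert space $X\neq\{0\}$. The classical way to pass from a resolvent estimate for $H$ to the decay of $e^{-tH}$ is the following result; see \cite[Chapter V]{EN}, and \cite{DS} for a short proof in the case of bounded semigroups.

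\begin{theorem}[Gearhart-Pr\"uss theorem]\label{thm:classical}
Suppose that $-H$ generates a strongly continuous semigroup, and that $(H+z)^{-1}$ exists and is uniformly bounded in the half-plane $\re z>0$. Then $\|e^{-tH}\|$ decays exponentially as $t\to+\infty$.
\end{theorem}

When $H$ depends on a parameter, as in problems of enhanced dissipation, one needs to know the constants. Wei \cite{W} found them for m-accretive operators. Recall that $H$ is m-accretive if, whenever $\re z>0$, the operator $H+z$ has a bounded inverse of norm at most $1/\re z$. In this case $D(H)$ is dense, $\re\langle Hf,f\rangle\geq0$ on $D(H)$, and $-H$ generates a strongly continuous contraction semigroup \cite{EN,Kato}. Put
\[
\Psi(H)=\inf\big\{\|(H-i\lambda)f\|:\ f\in D(H),\ \|f\|=1,\ \lambda\in\R\big\}.
\]

\begin{theorem}[Wei {\cite[Theorem 1.3]{W}}]\label{thm:main}
Every m-accretive operator $H$ in $X$ satisfies
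\[
\|e^{-tH}\|\leq e^{-t\Psi(H)+\pi/2},\qquad t\geq0.
\]
\end{theorem}

The aim of this paper is to give a simpler proof of Theorem \ref{thm:main}. Write $\Psi=\Psi(H)$ and $g(s)=\|e^{-sH}f\|^2$. As in the earlier proofs, which build on work of Helffer and Sj\"ostrand \cite{HS1}, we start from the inequality
\begin{equation}\label{eq:form}
\int(\chi'^2-\Psi^2\chi^2)\,g\,ds\geq0
\end{equation}
for scalar cut-off functions $\chi$. This is a direct consequence of Plancherel's theorem. The real task is to extract a pointwise bound for $g$ from it.

For this, Wei builds a cut-off on the longer interval $[0,t+\pi/(2\Psi)]$ by gluing a sine, an exponential and a second sine. He then follows the sign of $\chi'^2-\Psi^2\chi^2$ from piece to piece, and compares $g$ with its values at three different times. Helffer and Sj\"ostrand \cite{HS2} obtain a more general theorem by combining weighted estimates for the semigroup and for its adjoint, and then solving two optimization problems for the weights; see \cite{H} for a Banach space version. A proof of Theorem \ref{thm:main} is also included in \cite[Appendix A]{EL}, which we have not been able to consult.

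Our proof needs no gluing, no subdivision of the time interval and no optimization. We let $\chi$ solve the Euler-Lagrange equation of \eqref{eq:form}, and look at the polar angle $\theta$ of the vector $(\chi',\Psi\chi)$. Then
\[
\theta\leq\frac\pi2\qquad\text{and}\qquad \theta'\geq\Psi+\frac{d}{ds}\ln\|e^{-sH}f\|.
\]
The first inequality comes from \eqref{eq:form}, and the second from $g'\leq0$. One integration gives the theorem.

The ingredients are known. The form of \eqref{eq:form} that we use, with a free right endpoint, is essentially that of \cite[Section 2.2]{HS2}, and we prove it again below. Testing a quadratic form on a solution of its own equation is Jacobi's classical argument, and the angle is Pr\"ufer's \cite{P}. The same differential equation and its Riccati form appear in \cite{HS2,HSV}, where the weight comes from a given majorant of $\|e^{-sH}\|$ and the equation serves to optimize the end pieces of the cut-offs. What we add is to take the orbit itself as the weight, and to read the decay directly from the equation for the angle.

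As an application, we settle the optimality of Theorem \ref{thm:main}. Helffer, Sj\"ostrand and Viola \cite[Section 3]{HSV} used the shift on an interval to show that the constant $\pi/2$ cannot be lowered. They left open whether equality can hold at any time $t>\pi/(2\Psi)$ \cite[Example 1.3]{HSV}. The case of equality in our proof leads to the following answer.

\begin{theorem}\label{thm:sharp}
There is an m-accretive operator $H$ in a separable Hilbert space such that $\Psi(H)=1$ and
\[
\|e^{-tH}\|=\min\{1,e^{-t+\pi/2}\}\qquad\text{for all }t\geq0.
\]
\end{theorem}

Any other positive value of $\Psi(H)$ is obtained by scaling $H$.

Section 2 contains the whole proof of Theorem \ref{thm:main}; it uses neither Theorem \ref{thm:classical} nor Section 3. Theorem \ref{thm:sharp} is proved in Section 3.

\section{Proof of Wei's theorem}

Let $H$ be m-accretive and $\Psi=\Psi(H)$. Fix $f\in D(H)$, and set $u(s)=e^{-sH}f$ and $g(s)=\|u(s)\|^2$. Then $u$ is $C^1$, both $u$ and $u'=-Hu$ are bounded, and $g'=-2\re\langle Hu,u\rangle\leq0$.

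\begin{lemma}\label{lem:P}
If $\tau>0$ and $\chi\in C^1([0,\tau],\R)$ satisfies $\chi(0)=0$, then
\[
\int_0^\tau(\chi'^2-\Psi^2\chi^2)\,g\,ds\geq0.
\]
\end{lemma}

\begin{proof}
Let $z=\varepsilon+i\lambda$ with $\varepsilon>0$ and $\lambda\in\R$. For $h\in D(H)$,
\[
\|(H+z)h\|^2=\|(H+i\lambda)h\|^2+2\varepsilon\re\langle Hh,h\rangle+\varepsilon^2\|h\|^2\geq\Psi^2\|h\|^2.
\]
Extend $\chi$ by the constant $\chi(\tau)$ for $s>\tau$. We have $(\partial_s+H)(\chi u)=\chi'u$ and $\chi(0)=0$. As $H$ is closed, the Laplace transforms satisfy $(H+z)\widehat{\chi u}(z)=\widehat{\chi'u}(z)$, so that $\Psi\|\widehat{\chi u}(z)\|\leq\|\widehat{\chi'u}(z)\|$. Plancherel's theorem in $\lambda$ gives
\[
\Psi^2\int_0^\infty e^{-2\varepsilon s}\chi^2g\,ds\leq\int_0^\tau e^{-2\varepsilon s}\chi'^2g\,ds.
\]
Restrict the first integral to $[0,\tau]$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
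Fix $t>0$. We may assume that $\Psi>0$ and $u(t)\neq0$, so that $g>0$ on $[0,t]$. Let $\chi\in C^2([0,t],\R)$ solve the linear equation
\begin{equation}\label{eq:ode}
(g\chi')'+\Psi^2g\chi=0,\qquad\chi(0)=0,\quad\chi'(0)=1.
\end{equation}
By uniqueness, $\chi$ and $\chi'$ have no common zero. Hence $\chi'+i\Psi\chi=re^{i\theta}$ with $r>0$, $\theta\in C^1[0,t]$ and $\theta(0)=0$. By \eqref{eq:ode} and Lemma \ref{lem:P},
\[
(g\chi\chi')(\tau)=\int_0^\tau(\chi'^2-\Psi^2\chi^2)\,g\,ds\geq0,\qquad0\leq\tau\leq t.
\]
Thus $\sin2\theta=2\Psi\chi\chi'/r^2\geq0$ on $[0,t]$, and by continuity $\theta$ stays in $[0,\pi/2]$. On the other hand, $\chi''=-\Psi^2\chi-(g'/g)\chi'$ and $g'\leq0$ give
\begin{equation}\label{eq:angle}
\theta'=\frac{\Psi(\chi'^2-\chi\chi'')}{r^2}=\Psi+\frac{g'}{2g}\sin2\theta\geq\Psi+\frac{g'}{2g}.
\end{equation}
Integrating over $[0,t]$, we obtain
\[
\frac\pi2\geq\theta(t)\geq\Psi t+\ln\frac{\|e^{-tH}f\|}{\|f\|}.
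\]
Since $D(H)$ is dense, the theorem follows.
\end{proof}

\section{Optimality for weighted shifts}

Equality holds in \eqref{eq:angle} exactly when $g'=0$ or $\theta=\pi/4$. So an extremal orbit should lose its norm only while the angle rests at $\pi/4$. Accordingly, for $T>\pi/2$ and $0\leq x\leq T$, we now define
\[
\theta(x)=\min\Big\{x,\frac\pi4\Big\}+\max\Big\{x-T+\frac\pi4,\,0\Big\},\qquad g(x)=e^{2(\theta(x)-x)}.
\]
Away from the two corners, either $\theta'=1$, or $\theta'=0$ and $\theta=\pi/4$. Moreover $\theta(T)=\pi/2$, and $g$ is continuous and nonincreasing, with $g(0)=1$ and $g(T)=e^{\pi-2T}$. In the space $X_T=L^2((0,T),g\,dx)$, consider
\[
H_Tf=f',\qquad D(H_T)=\{f\in H^1(0,T):\ f(0)=0\}.
\]
This is a weighted version of the example in \cite[Section 3]{HSV}.

\begin{lemma}\label{lem:shift}
The operator $H_T$ is m-accretive, $\Psi(H_T)\geq1$, and $\|e^{-tH_T}\|\geq e^{-T+\pi/2}$ for $0\leq t<T$.
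\end{lemma}

\begin{proof}
The norm of $X_T$ is equivalent to that of $L^2(0,T)$, so $-H_T$ generates the right shift $(e^{-tH_T}f)(x)=f(x-t)$, where $f$ is extended by zero. This semigroup vanishes for $t\geq T$, while for $t<T$,
\[
\|e^{-tH_T}f\|^2=\int_0^{T-t}|f(x)|^2g(x+t)\,dx.
\]
Since $g$ is nonincreasing, it is a contraction semigroup, and hence $H_T$ is m-accretive. Concentrating $f$ near $x=0$, we find $\|e^{-tH_T}\|^2\geq g(t)\geq g(T)=e^{\pi-2T}$ for $t<T$.

Multiplication by $e^{i\lambda x}$ is unitary in $X_T$ and intertwines $H_T$ with $H_T-i\lambda$. To prove $\Psi(H_T)\geq1$, it is therefore enough to show that $\|f'\|\geq\|f\|$ for $f\in D(H_T)$. We use the classical completion of the square. Put $q=\cot\theta$ on $(0,T]$. Away from the corners, either $\theta'=1$, or $\theta'=0$ and $q=1$. In both cases,
\[
(gq)'=g\big(2(\theta'-1)q-\theta'(1+q^2)\big)=-g(1+q^2).
\]
Consequently, almost everywhere,
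\[
(|f'|^2-|f|^2)\,g=|f'-qf|^2g+(gq|f|^2)'.
\]
Let $0<\delta<\pi/4$ and integrate over $[\delta,T]$. Since $q(T)=0$, $g(\delta)=1$ and $f(0)=0$, we get
\[
\int_\delta^T(|f'|^2-|f|^2)\,g\,dx\geq-|f(\delta)|^2\cot\delta\geq-\delta\cot\delta\int_0^\delta|f'|^2dx.
\]
The right-hand side tends to $0$ with $\delta$, so $\|f'\|\geq\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $H$ be the orthogonal direct sum of the operators $H_T$ over all rational $T>\pi/2$. By Lemma \ref{lem:shift}, $H$ is m-accretive, $\Psi(H)\geq1$, and $\|e^{-tH}\|\geq e^{-T+\pi/2}$ for every rational $T>\max\{t,\pi/2\}$. Letting $T$ decrease to $\max\{t,\pi/2\}$, and using Theorem \ref{thm:main} for the upper bound, we obtain
\[
\min\{1,e^{-t+\pi/2}\}\leq\|e^{-tH}\|\leq\min\{1,e^{-t\Psi(H)+\pi/2}\},\qquad t\geq0.
\]
At $t=\pi/2$ this forces $\Psi(H)\leq1$. Hence $\Psi(H)=1$, and the two bounds coincide for all $t\geq0$.
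\end{proof}

\begin{thebibliography}{99}

\bibitem{DS} F. Dell'Oro and D. Seifert, \emph{A short elementary proof of the Gearhart-Pr\"uss theorem for bounded semigroups}, arXiv:2206.06078.

\bibitem{EL} A. Eberle and F. L\"orler, \emph{Relaxation times of non-reversible Markov processes}, arXiv:2607.10801.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{H} B. Helffer, \emph{Stability estimates for semigroups in the Banach case}, arXiv:2303.09320.

\bibitem{HS1} B. Helffer and J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.

\bibitem{HS2} B. Helffer and J. Sj\"ostrand, \emph{Improving semigroup bounds with resolvent estimates}, Integral Equations Operator Theory 93 (2021); arXiv:2103.06792.

\bibitem{HSV} B. Helffer, J. Sj\"ostrand and J. Viola, \emph{Discussing semigroup bounds with resolvent estimates}, arXiv:2303.12435.

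\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1966.

\bibitem{P} H. Pr\"ufer, \emph{Neue Herleitung der Sturm-Liouvilleschen Reihenentwicklung stetiger Funktionen}, Math. Ann. 95 (1926), 499--518.

\bibitem{W} D. Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. 64 (2021), 507--518; arXiv:1811.11904.

\end{thebibliography}

\end{document}
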